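\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\title{Twistor lifts, conservation laws and the second elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\zb}{{\bar z}}
\newcommand{\ub}{\bar u}
\newcommand{\mcv}{\mathbf{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\section{Introduction}

H\'elein--Romon \cite{HelRomA,HelRomB} discovered a zero-curvature
equation for Hamiltonian stationary Lagrangian surfaces. It is an
instance of Terng's second elliptic system \cite{Ter}, which can be
written down for any Lie algebra with an automorphism of order $4$.
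Burstall--Khemar \cite{BurKhe} and Khemar \cite{KheA} identified the
solutions in general: they are vertically harmonic twistor lifts $j$
of surfaces in a symmetric space. See \cite{HelB} for the Euclidean
examples and \cite{KheB} for automorphisms of other orders. The aim
of this note is a simpler proof of that identification.

The argument of \cite{BurKhe} turns the system into tensor equations
for an auxiliary connection. It treats these with a parallel
splitting of the skew endomorphisms, the Ricci identity, a symmetry of
the ambient curvature and a projection of the Laplacian of $j$. The
account in \cite{KheA} works with frames and the same projection.
Neither is long, but all these steps can be omitted, and the Laplacian
of $j$ need never be computed. We use only the Maurer--Cartan
equation and one application of the product rule to $[j,\nabla j]$.
The saving is larger in $4$ dimensions, where another component of the
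Maurer--Cartan equation gives the characterisation by holomorphic mean
curvature, found by Hasegawa \cite{Has} for space-forms and extended
in \cite{BurKhe}. Here we need neither the Codazzi equation nor a
decomposition of the second fundamental form.

The ingredients have precedents. Writing a harmonic map equation as a
conservation law is a classical device (see \cite{HelA}), and its
counterpart for $G$-structures, that the intrinsic torsion be
co-closed, is in Gonz\'alez-D\'avila--Mart\'{\i}n Cabrera
\cite{GonMar}, following Wood \cite{Woo}. Formula \eqref{eq:current}
below is a rewriting of one in \cite{BurKhe}, while Khemar
\cite[\S2.2]{KheA} remarks that the imaginary part of \eqref{eq:b} is
contained in the Maurer--Cartan equation. Our contribution is to
combine these observations, each of which we prove where it is needed.

\section{The second elliptic system}

Let $\tau$ be an automorphism of order $4$ of a real Lie algebra $\g$,
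and let $\g_k\subset\g^\C$ be its $i^k$-eigenspace, $k\in\mathbb{Z}_4$.
Then $[\g_k,\g_l]\subset\g_{k+l}$ and $\overline{\g_k}=\g_{-k}$.
Terng's system, for a $\g$-valued $1$-form $\alpha=\sum\alpha_k$ on a
Riemann surface $(\Sigma,J^\Sigma)$, is
\begin{subequations}\label{eq:system}
\begin{gather}
\alpha_1^{0,1}=0,\label{eq:a}\\
\d\alpha_2^{1,0}+[\alpha_0\wedge\alpha_2^{1,0}]=0,\label{eq:b}\\
\d\alpha+\tfrac12[\alpha\wedge\alpha]=0.\label{eq:c}
\end{gather}
\end{subequations}
Take a holomorphic coordinate $z=x+iy$ and write
$\alpha=u\,\d z+\ub\,\d\zb$, with $u=\sum u_k$ and $u_k\in\g_k$.
Throughout, $\ub_k\in\g_{-k}$ denotes the conjugate of $u_k$. The
three equations then read
\begin{subequations}
\begin{gather}
u_{-1}=0,\label{eq:ua}\\
E:=\partial_\zb u_2+[\ub_0,u_2]=0,\label{eq:ub}\\
\partial_\zb u-\partial_z\ub+[\ub,u]=0.\label{eq:mc}
\end{gather}
\end{subequations}

\section{$4$-symmetric spaces and frames}\label{sec:frames}

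We adopt the setting of \cite{BurKhe}. The involution $\tau^2$ splits
$\g$ as $\k\oplus\p$, where $\k^\C=\g_0\oplus\g_2$ and
$\p^\C=\g_1\oplus\g_{-1}$. The adjoint action of $\k$ on $\p$ is
taken to be faithful, so we regard $\k$ as a subalgebra of $\End(\p)$.
Since $\tau[\xi,X]=[\tau\xi,\tau X]$,
\begin{equation}\label{eq:parity}
\text{$\g_0$ commutes with $\tau_{|\p}$ and $\g_2$ anti-commutes with
$\tau_{|\p}$.}
\end{equation}

Let $N=G/K$ be a Riemannian symmetric space belonging to
$(\g,\tau^2)$, with a metric for which the complex structure
$\tau_{|\p}$ on $\p=T_{eK}N$ is orthogonal. Then $\tau_{|\p}$ is a
point of the twistor space $\pi:J(N)\to N$, whose fibres consist of
the orthogonal complex structures on the tangent spaces. Its orbit is
the locally $4$-symmetric space $G/H\subset J(N)$, where $H\leq K$ is
its stabiliser.

A map $j:\Sigma\to G/H$ is thus a complex structure on $\phi^{-1}TN$,
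where $\phi=\pi\circ j$. Let $\nabla$ be the pull-back to this bundle
of the Levi-Civita connection and let $R$ be its curvature. One calls
$j$ a \emph{twistor lift} if $j\circ\d\phi=\d\phi\circ J^\Sigma$, and
\emph{vertically harmonic} if $[\nabla^*\nabla j,j]=0$. A conformal
change of metric on $\Sigma$ merely rescales $\nabla^*\nabla$, so we
may take
\begin{equation}\label{eq:laplace}
\nabla^*\nabla j=-(\nabla_x\nabla_x+\nabla_y\nabla_y)j
=-4\re\nabla_\zb\nabla_z j.
\end{equation}

Locally, $j$ has a \emph{frame}, that is, a map $g$ into $G$ with
$j=gH$. The form $\alpha=g^{-1}\d g$ always satisfies the
Maurer--Cartan equation \eqref{eq:mc}. Translation by $g$ identifies
the fibres of $\phi^{-1}TN$ with $\p$, and the standard description of
the Levi-Civita connection of a symmetric space
\cite[Chapter~1]{BurRaw} gives
\begin{equation}\label{eq:frame}
j=\tau_{|\p},\qquad \phi_z=u_1+u_{-1},\qquad
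\nabla_z=\partial_z+u_0+u_2.
\end{equation}

\section{Vertical harmonicity as a conservation law}\label{sec:main}

Fix $j:\Sigma\to G/H$ and any local frame. By \eqref{eq:frame},
equation \eqref{eq:ua} says that $j\phi_z=i\phi_z$, that is, that $j$
is a twistor lift. Suppose that this holds. It remains to interpret
the equation $E=0$.

The $\k^\C$-component of \eqref{eq:mc} is
\begin{equation*}
R(\partial_\zb,\partial_z)
=[\partial_\zb+\ub_0+\ub_2,\ \partial_z+u_0+u_2]=[u_1,\ub_1].
\end{equation*}
The right side lies in $\g_0$, while the $\g_2$-component of the
middle term is $E-\bar E$. Hence
\begin{equation}\label{eq:real}
[R,j]=0\quad\text{and}\quad E=\bar E.
\end{equation}

Next, \eqref{eq:parity} gives $\nabla_zj=[u_0+u_2,j]=2u_2j$ and so,
as $j^2=-1$,
\begin{equation}\label{eq:current}
4u_2=[j,\nabla_zj].
\end{equation}
Apply $\nabla_\zb$ to both sides:
\begin{equation*}
4E+4[\ub_2,u_2]=[j,\nabla_\zb\nabla_zj]+[\nabla_\zb j,\nabla_zj].
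\end{equation*}
The bracket of an endomorphism with its conjugate is purely imaginary.
So, by \eqref{eq:laplace} and \eqref{eq:real}, taking real parts leaves
\begin{equation}\label{eq:key}
16E=[\nabla^*\nabla j,j].
\end{equation}
We have proved the theorem of Burstall--Khemar:

\begin{thm}[{\cite[Theorem~4.1]{BurKhe}}]\label{th:main}
Let $G/H\subset J(G/K)$ be as in Section~\ref{sec:frames} and let
$\Sigma$ be a Riemann surface. For a map $j:\Sigma\to G/H$ with
projection $\phi$, the following are equivalent:
\begin{enumerate}
\item near each point, $\alpha=g^{-1}\d g$ solves \eqref{eq:system}
for some, and then every, frame $g$ of $j$;
\item $j\circ\d\phi=\d\phi\circ J^\Sigma$ and
$[\nabla^*\nabla j,j]=0$.
\end{enumerate}
When they hold, so does $[R,j]=0$.
\end{thm}

\begin{rem}
We did not ask that $\phi$ be an immersion. Nor did we use the metric
of $N$, so the proof applies unchanged to an affine symmetric space
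with its canonical connection.
\end{rem}

\section{$4$ dimensions and the mean curvature vector}

Now let $\dim N=4$ and let $j$ be a twistor lift of a conformal
immersion $\phi$. Extend the metric $(\,,\,)$ complex bilinearly.
Then $\g_1$ and $\g_{-1}$ are isotropic planes in duality. They are
preserved by $\g_0$ and interchanged by $\g_2$, both of which act by
skew endomorphisms.

The complexified normal bundle is the sum of two isotropic lines
$N^{1,0}\subset\g_1$ and $N^{0,1}\subset\g_{-1}$. These are its only
isotropic lines, so they are parallel for the normal connection
$\nabla^\perp$. The mean curvature vector $\mcv$ is
\emph{holomorphic} with respect to $j$ if
$\nabla^\perp_\zb\mcv^{1,0}=0$. With $n$ a local section spanning
$N^{0,1}$, this is the scalar equation $(\nabla_\zb\mcv^{1,0},n)=0$.

\begin{thm}[{\cite[Theorem~5.1]{BurKhe}}]\label{th:four}
Suppose that $\dim G/K=4$ and that $j:\Sigma\to G/H$ is a twistor lift
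of a conformal immersion. Then vertical harmonicity of $j$ is
equivalent to holomorphicity of $\mcv$.
\end{thm}

\begin{proof}
Put $D=\partial_\zb+\ub_0$, which respects the metric and
$\g_{\pm1}$. The $\g_1$-component of \eqref{eq:mc} is
\begin{equation}\label{eq:dirac}
Du_1=u_2\ub_1.
\end{equation}
Set $\rho=(u_1,\ub_1)>0$ and $v=\ub_1/\rho$, so that $v,n$ is a basis
of $\g_{-1}$. Since $\phi$ is conformal,
$\rho\mcv=\nabla_\zb\phi_z=Du_1+\ub_2u_1$, and \eqref{eq:dirac} gives
$\mcv^{1,0}=u_2v$.

Differentiating $(v,u_1)=1$ yields $(Dv,u_1)=-\rho(v,u_2v)=0$. Thus
$Dv$ is a multiple of $n$, whence $(u_2Dv,n)=0$. Also
$\ub_2\mcv^{1,0}$ lies in $\g_{-1}$ and so is orthogonal to $n$.
Since $D(u_2v)=Ev+u_2Dv$, we obtain
\begin{equation}\label{eq:H}
(\nabla_\zb\mcv^{1,0},n)=(D(u_2v),n)=(Ev,n).
\end{equation}

If $(Ev,n)=0$, the skew form $(E\,\cdot,\cdot)$ vanishes on the plane
$\g_{-1}$. Then $E\g_{-1}=0$ by duality, and so $E=0$ because $E$ is
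real. Therefore $\mcv$ is holomorphic exactly when $E=0$, and
\eqref{eq:key} finishes the proof.
\end{proof}

\subsection{Examples}

\subsubsection{Space-forms}
For a simply connected real space-form of dimension $4$, either
component of $J(N)$ can serve as $G/H$. For a complex space-form, so
can the component whose orientation is opposite to that of the
K\"ahler structure \cite[\S5.1]{BurKhe}. A conformal immersion has
exactly one twistor lift into each component. Thus
Theorems~\ref{th:main} and~\ref{th:four} identify the immersed
solutions of \eqref{eq:system} with the surfaces of holomorphic mean
curvature vector.

\subsubsection{Lagrangian surfaces}
In the situation of Theorem~\ref{th:four}, suppose that $G$ preserves
a K\"ahler structure $I$ on $N$ which anti-commutes with $\tau_{|\p}$.
Then $Iu_1$ lies in $\g_{-1}$ and is orthogonal to $u_1$, so $\phi$ is
Lagrangian and we may take $n=Iu_1$. The Maslov form
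$\beta=(I\mcv,\d\phi)$ has $\beta(\partial_z)=-(\mcv^{1,0},n)$. Now
$\nabla_\zb n=\rho I\mcv$ is orthogonal to $\mcv^{1,0}$, because $I$
is skew and $I\mcv^{0,1}\in\g_1$. Hence \eqref{eq:H} gives
\begin{equation*}
\partial_\zb\bigl(\beta(\partial_z)\bigr)=-(Ev,n)
=\rho^{-1}(IE\ub_1,u_1).
\end{equation*}
The right side is real, since $I$ and $E$ are commuting real skew
endomorphisms and so have symmetric product. The real part of the left
side vanishes exactly when $\d{*\beta}=0$. Thus $E=0$ if and only if
$\beta$ is co-closed, which is Oh's criterion \cite{Oh} for a
Lagrangian immersion in a K\"ahler manifold to be Hamiltonian
stationary. This recovers the link with H\'elein--Romon described in
\cite{BurKhe}.

\section{Higher dimension}

Finally, let $\Sigma$ be a complex manifold of any dimension and,
following \cite{BurKhe}, replace \eqref{eq:b} by the vanishing of its
$(1,1)$-part
\begin{equation*}
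\mathcal{E}=\bar\partial\alpha_2^{1,0}
+[\alpha_0^{0,1}\wedge\alpha_2^{1,0}].
\end{equation*}
No new calculation is needed. Equation \eqref{eq:a} still says that
$j$ is a twistor lift, and we claim that any twistor lift
$j:\Sigma\to G/H$ satisfies
\begin{equation*}
[R,j]^{1,1}=0,\qquad
4\mathcal{E}=[j,\bar\partial^\nabla(\nabla j)^{1,0}].
\end{equation*}
On a Riemann surface the first identity is in \eqref{eq:real}. It
makes $\nabla_\zb\nabla_zj$ real, so that the second is
\eqref{eq:key}. Both identities therefore hold after pull-back to any
holomorphic disc in $\Sigma$, and so on all pairs $(Z,\bar Z)$ with
$Z\in T^{1,0}\Sigma$. By polarisation, such pairs determine a
$(1,1)$-form. This proves the claim, and with it:

\begin{thm}[{\cite[Theorem~6.1]{BurKhe}}]
Let $j$ map a complex manifold into $G/H\subset J(G/K)$. The local
frames of $j$ satisfy \eqref{eq:a}, \eqref{eq:c} and $\mathcal{E}=0$
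exactly when $j$ is a twistor lift with
$[\bar\partial^\nabla(\nabla j)^{1,0},j]=0$. Any such $j$ has
$[R,j]^{1,1}=0$.
\end{thm}

\end{document}
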